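\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\df}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{On horizons, Cartan invariants, and the converse of\\ MacCallum's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
MacCallum proposed locating the horizons of type D spacetimes by the vanishing of a Cartan invariant. Various curvature invariants have since been shown to vanish on Killing and non-expanding horizons. Here the converse is considered. The criterion is extended to all dimensions $d\ge4$, with no symmetry and no restriction on the algebraic type away from the horizon. Under two explicit non-degeneracy conditions it is shown to be necessary and sufficient for a non-expanding horizon, without field equations. In Einstein spacetimes the second condition is not needed to exclude non-null hypersurfaces: if one satisfies the criterion, the spacetime is Kundt to infinite order along it, and exactly Kundt nearby if the hypersurface is spacelike or the metric analytic. It follows that for vacuum metrics near subextremal Kerr the first-order geometric horizons of Coley, McNutt and Shoom are precisely the non-expanding horizons. The acceleration invariant of Antoci, Liebscher and Mihich is expressed rationally in Cartan invariants, in particular at every static point of the C-metric. An appendix contains two frame calculations.
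\end{abstract}

\section{Introduction}

In a paper of 2006 \cite{M06}, MacCallum answered the claim of Antoci {\it et al.} \cite{ALM} that horizons are singular because an invariantly defined acceleration diverges on them. In doing so he proposed a test for horizons in Petrov type D spacetimes: the vanishing of the Cartan invariant $\nabla\Psi_{20'}$, or equivalently of $\rho=\nabla\Psi_{20'}/3\Psi_2$. This extended an observation of Karlhede {\it et al.} \cite{KLA} on the Schwarzschild solution. He recovered the acceleration from Cartan invariants for Kerr and Schwarzschild, but for the C-metric only on the axis. He expected the test to carry over to algebraically general and non-vacuum solutions (see also \cite{M15}), and doubted that the acceleration would have an algebraic expression at a general point.

Much has been learned since. Following Abdelqader and Lake \cite{AL}, Page and Shoom \cite{PS} constructed scalar polynomial invariants which vanish on any stationary horizon. Brooks {\it et al.} \cite{Brooks} did the same with Cartan invariants, and McNutt and Schneider \cite{MS} with relative invariants of the Killing algebra. Without any symmetry, the curvature is of type II on a non-expanding horizon \cite{ABL,LP}, and Coley and McNutt \cite{CM} showed that its covariant derivatives are of type II on a weakly isolated horizon. Coley, McNutt and Shoom \cite{CMS} conjectured that dynamical black holes also have a `geometric horizon', on which the curvature, or its first derivative, becomes algebraically special. A frame version of this proposal is given in \cite{CM21}.

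These general results all run in one direction: given a horizon, certain invariants vanish. The invariants can vanish elsewhere too. For example, the discriminant computed for Kerr in \cite{CM} vanishes on the ergosurface. A test also needs a converse, and as far as I know one has been available only for particular families of metrics.

I prove such a converse here. The next section formulates the criterion and states the results. Section 3 gives the proofs. The main step is a closed homogeneous system of equations, valid in Einstein spacetimes, for the quantities which the criterion sets to zero. The final section obtains the acceleration.

The calculations use boost weights \cite{CMPP} and a connection of GHP type \cite{DPPR}. Propagating a geometric condition from a hypersurface by a homogeneous system is familiar from Killing initial data and its generalizations (see \cite{GPK}). For open sets, rather than hypersurfaces, the link between algebraically special curvature derivatives and Kundt geometry is due to Coley, Hervik and Pelavas \cite{CHP}.

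\section{Conceptual aspects}

Metrics and hypersurfaces are smooth, the dimension is $d\ge4$, and the signature is $(-+\dots+)$. I use null frames $\ell,n,m_i$ ($i=1,\dots,d-2$) whose only non-zero products are $g(\ell,n)=1$ and $g(m_i,m_j)=\delta_{ij}$. Repeated indices are summed.

The boost weight of a component of a covariant tensor $T$ is the number of $\ell$'s minus the number of $n$'s among its arguments. The part of weight $b$ is $T_{(b)}$, and $T_+$ is the part of positive weight. I say that $T$ is of type II with respect to $\ell$ if $T_+=0$. This includes the more special types, and depends only on the direction of $\ell$.

Write the connection as
\begin{align*}
\nabla_X\ell&=\omega(X)\ell+\Gamma_i(X)m_i, \qquad
\nabla_Xn=-\omega(X)n+\Gamma'_i(X)m_i,\\
\nabla_Xm_i&=\omega_{ij}(X)m_j-\Gamma_i(X)n-\Gamma'_i(X)\ell,
\end{align*}
and put $\kappa_i=\Gamma_i(\ell)$, $\rho_{ij}=\Gamma_i(m_j)$, $\tau_i=\Gamma_i(n)$. The restriction of $\Gamma$ to $\ell^\perp$ will be called $K$, so that $K=(\kappa_i,\rho_{ij})$. An open set is \emph{Kundt} if it has a field $\ell$ with $K=0$, that is, a null geodesic congruence without expansion, shear or twist.

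A \emph{non-expanding horizon} is a null hypersurface whose normal $\ell$ satisfies $K=0$ and $\Ric(\ell,X)=0$ for all tangent $X$. Under the dominant energy condition both follow from the vanishing of the expansion \cite{LP}. No topology is prescribed.

For $\xi\in\mathbb R^{d-2}$, let $N_\xi$ be the infinitesimal null rotation
\[
\ell\mapsto\xi_im_i,\qquad m_i\mapsto-\xi_in,\qquad n\mapsto0,
\]
and let $N'_\xi$ be the same with $\ell$ and $n$ exchanged. Acting on tensors, $N_\xi$ raises the weight by one and $N'_\xi$ lowers it by one. Let $\D$ be the connection obtained by omitting $\Gamma$ and $\Gamma'$. It preserves weights, and for any tensor
\begin{equation}\label{split}
(\nabla_XT)_{(b)}=\D_XT_{(b)}+N_{\Gamma(X)}T_{(b-1)}+N'_{\Gamma'(X)}T_{(b+1)}.
\end{equation}

In type D the curvature supplies two null directions everywhere. In general it supplies a type II direction only on the horizon, so a substitute is needed nearby. With $R$ the Riemann tensor, define
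\[
L\xi=N_\xi R_{(0)},\qquad L'\xi=N'_\xi R_{(0)}.
\]
Norms and adjoints will refer to the Euclidean product of frame components. For this product $N'_\xi=-N_\xi^T$. The commutator $[N_\xi,N'_\xi]$ is a boost generator, and so annihilates $R_{(0)}$. Hence $|L\xi|=|L'\xi|$.

Call $\ell$ \emph{regular} if $R_+=0$ and $L$ is injective. Given $R_+=0$, this fails only when $R_{(0)}$ is invariant under the connected Lorentz group of a three-dimensional subspace containing $\ell$ and $n$. In a four-dimensional Einstein spacetime, regularity means $\Psi_0=\Psi_1=0$ and $\Psi_2\ne0$.

Call the plane spanned by $\ell$ and $n$ \emph{principal} if
\begin{equation}\label{plane}
L^*R_{(1)}=0,\qquad L'^*R_{(-1)}=0 .
\end{equation}
These equations are unaffected by boosts and by rotations of the $m_i$. In four-dimensional vacuum, for $\Psi_2\neq0$, they are the familiar conditions $\Psi_1=\Psi_3=0$.

\begin{lemma}\label{lem:plane}
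If $\ell$ is regular at $p$, exactly one principal plane at $p$ contains $\ell$. It extends to a smooth field of principal planes near $p$, analytic if $g$ is. At points near $p$ there is no other principal plane close to it.
\end{lemma}

\begin{proof}
Applying $\exp N'_\eta$ to the frame preserves $R_+=0$ and the components of $R_{(0)}$, and changes those of $R_{(-1)}$ by $-L'\eta$. Since $L'$ is injective, (\ref{plane}) fixes $\eta$. Planes near the resulting one are parametrized by applying $\exp(N_\xi+N'_\eta)$. To first order, the left sides of (\ref{plane}) change by $-L^*L\xi$, and by $-L'^*L'\eta$ plus a term linear in $\xi$. This triangular map is invertible, so the implicit function theorem applies.
\end{proof}

Unless otherwise stated, frames are now adapted to this field of planes. At a point where $R_+=0$, differentiating (\ref{plane}) gives $L^*\D_XR_{(1)}=0$. Then (\ref{split}) gives
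\begin{equation}\label{Gamma}
\Gamma(X)=(L^*L)^{-1}L^*(\nabla_XR)_{(1)},
\end{equation}
which is the general form of $\rho=\nabla\Psi_{20'}/3\Psi_2$.

I shall say that a hypersurface $H$ \emph{satisfies the criterion} if it carries a continuous field of regular null directions $\ell$ with
\begin{equation}\label{crit}
R_+=0,\qquad L^*(\nabla_XR)_{(1)}=0\quad\text{for all }X\in\ell^\perp .
\end{equation}
By Lemma \ref{lem:plane}, $\ell$ is then locally the restriction of a null direction of the principal plane field. By (\ref{Gamma}), the conditions say that $R_+=0$ and $K=0$ on $H$. Nothing is assumed about the causal character of $H$, or about its position relative to $\ell$.

For four-dimensional Einstein spacetimes, in a frame with $\Psi_1=\Psi_3=0$ and $\Psi_2\ne0$, (\ref{crit}) reads
\[
\Psi_0=\nabla\Psi_{10'}=\nabla\Psi_{11'}=\nabla\Psi_{20'}=0 .
\]
In type D the first three vanish identically, and MacCallum's test remains.

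Following \cite{CMS}, I call $H$ a \emph{first-order geometric horizon} if $R$ and $\nabla R$ are of type II on $H$, which I take to be with respect to the same continuous field $\ell$. If $\ell$ is regular, such a hypersurface plainly satisfies the criterion.

Let $s$ be a local defining function for $H$, with $\df s\neq0$. If the criterion holds, then $K=s\dot K$ for a smooth linear map $\dot K:\ell^\perp\to\mathbb R^{d-2}$. The rank of $\dot K$ on $H$ does not depend on the choice of $s$. The first result needs no field equations.

\begin{theorem}\label{thm:general}
(a) On a non-expanding horizon $R_+=0$ with respect to the normal, and the criterion holds wherever the normal is regular.

(b) If $H$ satisfies the criterion, and $\dot K$ has rank at least two on a dense subset of $H$, then $H$ is a non-expanding horizon with normal $\ell$.
\end{theorem}

Part (a) is essentially known \cite{ABL,LP}. The rank condition in (b) says roughly that the optical matrix has a simple zero. It holds for subextremal Kerr but fails for extreme Kerr. The second result makes no such assumption.

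\begin{theorem}\label{thm:einstein}
Let $\Ric=\lambda g$, and let $H$ satisfy the criterion.

(a) If $H$ is not null at $p$, then $K$ and $R_+$ vanish to infinite order at $p$. If $H$ is spacelike at $p$, or $H$ is timelike at $p$ and $g$ is analytic, they vanish on a neighbourhood of $p$, which is therefore Kundt.

(b) Where $\ell$ is transverse to $H$, the hypersurface is foliated by spacelike $(d-2)$-manifolds orthogonal to $\ell$. The metric $h$ of each leaf, with connection $D$, satisfies the extremal horizon equation
\begin{equation}\label{nhg}
\Ric^h_{ij}=\tfrac12V_iV_j-D_{(i}V_{j)}+\lambda h_{ij},\qquad V=2\tau .
\end{equation}
\end{theorem}

A null hypersurface to which $\ell$ is tangent has $\ell$ as its normal, and the criterion then makes it a non-expanding horizon. So Theorem \ref{thm:einstein} covers all the ways in which the criterion could mislead in an Einstein spacetime.

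Some simple examples show why the hypotheses are there.
\begin{itemize}
\item In the Nariai spacetime every hypersurface satisfies the criterion, so the Kundt alternative does occur.
\item In the ingoing Vaidya metric $K$ vanishes on the apparent horizon, which is spacelike while the mass grows. So $R_+=0$ cannot be omitted.
\item In $-\df t^2+\df x^2+(1+t^4)^2\df\Omega^2$ the spacelike hypersurface $t=0$ satisfies the criterion, and $K\ne0$ for $t\neq0$. So some rank condition or field equation is needed.
\item In the type N Robinson--Trautman vacua, $\Psi_4$ is proportional to the $u$-derivative of the Schwarzian of a free function $F(u,\zeta)$ \cite{GPD}. One can therefore make $R$ and $\nabla R$ vanish on an expanding null cone. So without regularity a geometric horizon may expand.
\end{itemize}

\section{Cartan invariants and the horizon criterion}

The basic identity is the $m_i$ component of the Ricci identity for $\ell$:
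\begin{equation}\label{ricci}
(\hat\nabla_X\Gamma_i)(Y)-(\hat\nabla_Y\Gamma_i)(X)=g(R(X,Y)\ell,m_i),
\end{equation}
where
\[
(\hat\nabla_X\Gamma_i)(Y)=(\nabla_X\Gamma_i)(Y)-\omega(X)\Gamma_i(Y)+\omega_{ji}(X)\Gamma_j(Y).
\]
Suppose that $X$ and $Y$ are both among $\ell,m_j$, or that $X=n$ and $Y=\ell$. Then the $n$ component of $\nabla_XY$ is zero or is, up to sign, a component of $K$. Hence
\begin{equation}\label{modK}
(\hat\nabla_X\Gamma_i)(Y)=X(\Gamma_i(Y))+\text{terms linear in }K .
\end{equation}
In particular, for $X,Y$ among $\ell,m_j$,
\begin{equation}\label{curl}
X(K_i(Y))-Y(K_i(X))=g(R(X,Y)\ell,m_i)+\text{terms linear in }K,
\end{equation}
and the curvature component here has positive weight. These identities hold in any null frame.

\begin{proof}[Proof of Theorem \ref{thm:general}]
(a) On a non-expanding horizon, $\ell$ and the $m_j$ are tangent and $K=0$. So (\ref{curl}) gives $g(R(X,Y)\ell,m_i)=0$ for $X,Y\in\ell^\perp$. The remaining components of positive weight, $R(\ell,n,\ell,m_i)$, are combinations of these and of $\Ric(\ell,m_i)$. Thus $R_+=0$. Where the normal is regular it agrees on $H$ with the principal $\ell$. Since $K$ involves only derivatives tangent to $H$, the criterion holds.

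(b) Let $\nu=\df s$. On $H$, (\ref{curl}) becomes
\[
\nu(X)\dot K(Y)=\nu(Y)\dot K(X),\qquad X,Y\in\ell^\perp .
\]
If $\nu$ does not vanish on $\ell^\perp$, this forces $\dot K=\nu|_{\ell^\perp}\otimes v$ for some $v\in\mathbb R^{d-2}$, so the rank is at most one. Therefore $TH=\ell^\perp$ on a dense subset of $H$, and by continuity everywhere. Finally $K=0$ on $H$, and $R_+=0$ gives $\Ric(\ell,X)=0$ for $X\in\ell^\perp$.
\end{proof}

Now let the spacetime be Einstein, with Weyl tensor $C$. The difference $R-C$ is parallel and Lorentz invariant, so $C$ can replace $R$ in (\ref{plane})--(\ref{crit}).

Two consequences of the Bianchi identities will be used, in any null frame. First, the trace and cyclic identities express each component of $C$ of weight $0$ or $1$ through components of the form $C(m_i,m_j,\cdot,\cdot)$. Antisymmetrizing over $\ell,m_i,m_j$ in the second Bianchi identity therefore shows that
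\begin{equation}\label{B1}
(\nabla_\ell C)_{(b)}\ \text{ is linear in the }\ (\nabla_{m_k}C)_{(b+1)},\qquad b=0,1 .
\end{equation}
Secondly, since $C$ is divergence-free,
\begin{equation}\label{B2}
\nabla_nC(\ell,m_i,\ell,m_j)+\nabla_\ell C(n,m_i,\ell,m_j)+\nabla_{m_k}C(m_k,m_i,\ell,m_j)=0 .
\end{equation}

\begin{lemma}\label{lem:first}
If $H$ satisfies the criterion in an Einstein spacetime, then $\nabla C$ is of type II at each point where $H$ is non-null or has normal $\ell$.
\end{lemma}

\begin{proof}
By (\ref{split}), at a point of $H$,
\begin{equation}\label{tang}
(\nabla_XC)_{(2)}=0\ \text{ for }X\in TH,\qquad(\nabla_XC)_+=0\ \text{ for }X\in TH\cap\ell^\perp .
\end{equation}
Neither (\ref{tang}) nor the conclusion depends on $n$, so the frame may be adapted to $H$ at the point considered.

If $\ell$ is normal or transverse to $H$, choose the $m_i$ tangent to $H$. Then $(\nabla_{m_i}C)_+=0$. Equation (\ref{B1}) gives $(\nabla_\ell C)_{(0)}=(\nabla_\ell C)_{(1)}=0$, and (\ref{B2}) gives $(\nabla_nC)_{(2)}=0$. The only part of positive weight left is $(\nabla_\ell C)_{(2)}$. If $\ell$ is normal, this vanishes by (\ref{tang}). If $\ell$ is transverse and $H$ is non-null, then $n+c\ell$ is tangent for some $c\ne0$, and it again vanishes by (\ref{tang}).

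The remaining case, in which $H$ is timelike and $\ell$ is tangent, is treated in the Appendix.
\end{proof}

In particular, non-expanding horizons with regular normal in Einstein spacetimes are first-order geometric horizons, in agreement with \cite{CM}.

The next step is to find the equations which propagate the criterion. Let $Z$ be the list consisting of the components of $K$, the components of $C_+$, and the first derivatives of the latter. Write $\equiv$ for equality modulo linear combinations of the entries of $Z$ with smooth coefficients.

\begin{lemma}\label{lem:system}
Near a point of an Einstein spacetime at which $\ell$ is regular,
\begin{align}
\Box C_+&\equiv0,\label{S1}\\
\ell(\rho_{ij})-m_j(\kappa_i)&\equiv0,\label{S2}\\
m_k(\rho_{ij})-m_j(\rho_{ik})&\equiv0,\label{S3}\\
2n(\kappa_i)+m_j(\rho_{ij})&\equiv0,\label{S4}
\end{align}
where in (\ref{S1}) the scalar wave operator acts on each frame component.
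\end{lemma}

\begin{proof}
Equations (\ref{S2}) and (\ref{S3}) are instances of (\ref{curl}). Put
\[
\dv\Gamma=(\hat\nabla_\ell\Gamma)(n)+(\hat\nabla_n\Gamma)(\ell)+(\hat\nabla_{m_j}\Gamma)(m_j).
\]
By (\ref{ricci}), the first two terms differ by a curvature component of weight one. So (\ref{modK}) gives
\begin{equation}\label{div}
\dv\Gamma_i\equiv2n(\kappa_i)+m_j(\rho_{ij}).
\end{equation}

In an Einstein spacetime $\nabla^a\nabla_aC$ is the sum of a multiple of $C$ and contractions of $C\otimes C$. Weights add under products and are preserved by contraction. Each term of positive weight therefore contains a factor from $C_+$, and $(\nabla^a\nabla_aC)_+\equiv0$.

On the other hand, write $N_a=N_{\Gamma(e_a)}$ and $N'_a=N'_{\Gamma'(e_a)}$, where $e_a$ runs over the frame. Applying (\ref{split}) twice gives
\begin{align*}
\nabla^a\nabla_aC={}&\hat\nabla^a\D_aC+(N_{\dv\Gamma}+N'_{\dv\Gamma'})C\\
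&+2(N^a+N'^a)\D_aC+(N^a+N'^a)(N_a+N'_a)C .
\end{align*}
Here $\hat\nabla$ acts as $\nabla$ on the index $a$ and as $\D$ on the other indices, and $\dv\Gamma'$ is defined in the same way as $\dv\Gamma$.

Take the parts of weights two and one. Every term acting on $C_+$ is $\equiv0$, apart from the principal part $\Box C_+$. For the terms acting on the rest of $C$, note that
\begin{align*}
N^aN_a&=N_\kappa N_\tau+N_\tau N_\kappa+N_{\Gamma(m_j)}N_{\Gamma(m_j)}\equiv0,\\
N^a\D_aC_{(0)}&\equiv N_\tau\D_\ell C_{(0)} .
\end{align*}
By (\ref{split}), $\D_\ell C_{(0)}\equiv(\nabla_\ell C)_{(0)}$ and $(\nabla_{m_k}C)_{(1)}\equiv0$. So (\ref{B1}) gives $\D_\ell C_{(0)}\equiv0$. What remains is
\[
\Box C_{(2)}\equiv0,\qquad\Box C_{(1)}+L(\dv\Gamma)\equiv0 .
\]

We have $L^*C_{(1)}=0$ on a whole neighbourhood. Applying $\Box$ to this identity gives $L^*\Box C_{(1)}\equiv0$. Hence $L^*L(\dv\Gamma)\equiv0$. Since $L^*L$ is invertible, $\dv\Gamma\equiv0$, and then $\Box C_{(1)}\equiv0$. With (\ref{div}), this proves (\ref{S4}) and (\ref{S1}).
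\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:einstein}]
Part (b) is proved in the Appendix. For (a), shrink $H$ so that it is nowhere null, and let $\nu=\df s$.

On $H$ we have $K=0$ and $C_+=0$. Lemma \ref{lem:first} and (\ref{split}) show that the derivatives of $C_+$ along $\ell^\perp$ vanish there. So do its derivatives along $TH$. Since $H$ is non-null, $TH+\ell^\perp=TM$, and hence $Z=0$ on $H$.

Suppose that $Z=O(s^k)$ for some $k\ge1$. Then $C_+=s^{k+1}w$ and $K=s^kJ$, with $w$ and $J$ smooth. The coefficient of $s^{k-1}$ in (\ref{S1}) gives
\[
k(k+1)\,g(\nu,\nu)\,w=0\quad\text{on }H,
\]
so $w=0$ on $H$. The coefficients of $s^{k-1}$ in (\ref{S2}) and (\ref{S3}) give $\nu(X)J(Y)=\nu(Y)J(X)$ for $X,Y\in\ell^\perp$. As $\nu|_{\ell^\perp}\neq0$, it follows that $J=\nu|_{\ell^\perp}\otimes v$ on $H$. Then (\ref{S4}) gives
\[
0=\bigl(2\nu(n)\nu(\ell)+\nu(m_j)\nu(m_j)\bigr)v=g(\nu,\nu)\,v .
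\]
Thus $J=0$ on $H$, and $Z=O(s^{k+1})$. By induction $Z$ vanishes to infinite order. If $g$ is analytic, $Z$ is analytic in an analytic principal frame, and so vanishes near $p$.

Suppose finally that $H$ is spacelike. For each $i$, the negative of (\ref{S4}) together with (\ref{S2}) is a symmetric first-order system for $(\kappa_i,\rho_{ij})$. Suppressing $i$, its symbol at a covector $\zeta$ is the quadratic form
\begin{align*}
&-2\zeta(n)\kappa^2-2\kappa\,\zeta(m_j)\rho_j+\zeta(\ell)\rho_j\rho_j\\
&\qquad=\zeta(\ell)\sum_j\Bigl(\rho_j-\frac{\zeta(m_j)}{\zeta(\ell)}\kappa\Bigr)^2-\frac{g(\zeta,\zeta)}{\zeta(\ell)}\kappa^2 .
\end{align*}
This is positive definite whenever $\zeta$ is timelike and $\zeta(\ell)>0$. Adjoining the usual first-order form of (\ref{S1}) gives a linear homogeneous symmetric hyperbolic system for $Z$. Its data on $H$ vanish, so $Z=0$ near $p$ by the standard uniqueness theorem.
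\end{proof}

I now draw two consequences. The first is a converse to results of the Page--Shoom kind, and it includes extremal black holes.

\begin{corollary}\label{cor:analytic}
In an analytic Einstein spacetime with no Kundt open subset, every hypersurface $H$ satisfying the criterion is null. It is a non-expanding horizon if $\ell$ is tangent to it. Every Killing field is tangent to $H$, so $H$ contains no point at which some Killing field is timelike.
\end{corollary}

\begin{proof}
The first two statements follow from Theorem \ref{thm:einstein}(a) and the remark after the theorem. By the uniqueness in Lemma \ref{lem:plane}, the local flow of a Killing field preserves the principal planes, and hence the zero set of $K$. If the field were transverse to $H$, its flow would sweep out an open set on which $K=0$. Finally, a null hypersurface has no timelike tangent vector.
\end{proof}

Consider, for example, a stationary axisymmetric black hole of this kind whose Killing orbits are timelike throughout the exterior. The horizon satisfies the criterion wherever its normal is regular. No hypersurface in the exterior satisfies it, whether an ergosurface or any other.

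The second consequence needs neither symmetry nor analyticity.

\begin{corollary}\label{cor:kerr}
Let $\mathcal R$ be a compact subset of the maximally extended Kerr spacetime with $|a|<m$. Let $g$ be any metric sufficiently $C^4$-close to Kerr on a fixed neighbourhood of $\mathcal R$. Then a hypersurface in $\mathcal R$ is a non-expanding horizon if and only if it satisfies the criterion. If $g$ is Einstein, this is also equivalent to its being a first-order geometric horizon.
\end{corollary}

\begin{proof}
In Kerr both principal null directions are regular everywhere. For either of them $\kappa$ and the shear vanish, and the complex divergence is $-\ell(r)/(r\mp\ii a\cos\vartheta)$. The function $\ell(r)$ is non-zero off the horizons. In Kruskal-type coordinates near a horizon, it is a non-vanishing multiple of one of the two null coordinates. So at each zero of $K$ the map $Y\mapsto\df K(Y)$, $Y\in\ell^\perp$, has rank two.

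Let $g_k$ converge to Kerr in $C^4$, and let $\ell_k$ be a type II direction of $g_k$ at $p_k\in\mathcal R$. Along a subsequence, $p_k\to p$ and $\ell_k$ tends to a principal null direction of Kerr. So $\ell_k$ is eventually regular. Its principal planes depend smoothly on the metric and curvature, so they converge in $C^2$ near $p$, and the corresponding $K$ converges in $C^1$. If $K$ vanishes at each $p_k$, it vanishes at $p$ for Kerr, and $\df K$ eventually has rank at least two at $p_k$.

Hence, for $g$ close enough to Kerr, all type II directions over $\mathcal R$ are regular, and $\df K$ has rank at least two wherever $K$ also vanishes. On a hypersurface satisfying the criterion, $\df K=\df s\otimes\dot K$. Theorem \ref{thm:general} now gives the first equivalence, and Lemma \ref{lem:first} the second.
\end{proof}

This settles what the first-order form of the geometric horizon conjecture \cite{CMS} can mean for vacuum metrics near subextremal Kerr. It detects the non-expanding horizons and nothing else. In particular, it cannot detect a dynamical horizon, or a growing event horizon. Away from Kerr, Theorem \ref{thm:einstein}(a) still shows that a vacuum dynamical horizon, being spacelike, can be a first-order geometric horizon with regular $\ell$ only if the spacetime around it is Kundt. These results say nothing about the weaker proposals which ask only that $R_+$ vanish, or only that the expansion in a preferred frame vanish \cite{CM21}.

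One possibility is not excluded by Corollary \ref{cor:analytic}, namely that $H$ is null and transverse to $\ell$. It requires $\dot K$ to have rank at most one, and the leaves to solve (\ref{nhg}). For $d=4$ and $\lambda=0$, the only solutions of (\ref{nhg}) on a sphere are the extreme Kerr horizons \cite{DL}, so a spherical leaf would have to be one of these. I expect this case to arise at the front of a wave entering a Kundt region, but I have not constructed an example.

\section{The acceleration invariant}

The principal planes also supply the observer. Field equations are not needed here. Work near a point with a regular null direction, and define
\[
\theta=\Gamma_i(m_i),\qquad\theta'=\Gamma'_i(m_i),\qquad\kappa'_i=\Gamma'_i(n),\qquad\tau'_i=\Gamma'_i(\ell).
\]
The boost-covariant derivatives of the expansions are $\D\theta=\df\theta-\omega\theta$ and $\D\theta'=\df\theta'+\omega\theta'$.

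Where $\theta\theta'>0$, choose the signs of $\ell$ and $n$ so that both expansions are positive, and put
\[
u=\frac{\theta'\ell-\theta n}{\sqrt{2\theta\theta'}},\qquad e=\frac{\theta'\ell+\theta n}{\sqrt{2\theta\theta'}} .
\]
Then $u$ is the unit timelike vector for which the two expansions are equal. It generalizes the vector used in \cite{M06}, and in spherical symmetry it is parallel to Kodama's vector \cite{Kodama}.

The boost which equalizes the expansions is $\ell\mapsto(\theta'/\theta)^{1/2}\ell$. It replaces $\omega$ by $\frac12(\D\theta'/\theta'-\D\theta/\theta)$, and in the new frame $u=(\ell-n)/\sqrt2$. Substituting into the expressions for $\nabla\ell$ and $\nabla n$ gives
\begin{equation}\label{acc}
\nabla_uu=\frac{B}{\sqrt{8\theta\theta'}}\,e+\frac12\Bigl(\frac{\theta'}{\theta}\kappa_i+\frac{\theta}{\theta'}\kappa'_i-\tau_i-\tau'_i\Bigr)m_i,
\end{equation}
where
\[
B=\D_n\theta+\D_\ell\theta'-\frac{\theta'}{\theta}\D_\ell\theta-\frac{\theta}{\theta'}\D_n\theta' .
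\]

Every term here is determined algebraically by the curvature. To see this, apply $\D_X$ to (\ref{plane}) and eliminate $\D_XR$ by (\ref{split}). The result is a linear system for $\Gamma(X)$ and $\Gamma'(X)$. Its matrix is the Jacobian of Lemma \ref{lem:plane}, and so is invertible. Thus $\Gamma$ and $\Gamma'$ are rational in the components of $R$ and $\nabla R$. Differentiating once more, and using (\ref{split}) for both $R$ and $\nabla R$, does the same for $\D\theta$ and $\D\theta'$, with $\nabla^2R$ included. Hence \emph{$|\nabla_uu|^2$ is a rational function of the Cartan invariants of order at most two}.

Suppose now that $H$ is a non-expanding horizon with regular normal $\ell$, on which $\df\theta\ne0$ and $\theta'\neq0$. Both $\kappa_i$ and $\D_\ell\theta$ vanish on $H$, so they are smooth multiples of $\theta$. Therefore $B$ and the coefficients of $m_i$ in (\ref{acc}) extend smoothly to $H$, and
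\[
\theta\theta'\,|\nabla_uu|^2\longrightarrow B^2/8
\]
as $H$ is approached. Wherever $B\neq0$, the acceleration diverges exactly as $(\theta\theta')^{-1/2}$. This is the mechanism found in \cite{M06}, now without symmetry or restriction to type D.

In a static four-dimensional vacuum, $u$ is the static observer $u_0$ used by Antoci {\it et al.} Indeed, near a regular point the principal plane belongs to a simple eigenvalue of the self-dual Weyl operator. That operator is a real symmetric matrix in the static frame, so the plane is spanned by $u_0$ and a unit vector $e_0\perp u_0$. Time reflection exchanges the fields $(e_0\pm u_0)/\sqrt2$. Their expansions are therefore equal, and $u=\pm u_0$ wherever they are non-zero.

For Schwarzschild, $\theta\theta'=2(1-2m/r)/r^2$ and $B=4m/r^3$. So (\ref{acc}) gives the usual value $m/(r^2\sqrt{1-2m/r})$.

For the C-metric, take
\[
\df s^2=\Omega^2\Bigl(f(y)\df t^2-\frac{\df y^2}{f(y)}+f(x)\df\phi^2+\frac{\df x^2}{f(x)}\Bigr),\qquad\Omega=\frac1{A(x-y)},
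\]
with $f(z)=(1-z^2)(1+2Amz)$. The principal plane is the $(t,y)$ plane. One has $\theta=2\ell(\ln\Omega)$, $\theta'=2n(\ln\Omega)$, $\kappa=\kappa'=0$ and $\tau_i=\tau'_i=-m_i(\ln\Omega)$. These give
\[
\theta\theta'=-2A^2f(y),\qquad B=-2A^2\bigl(2f(y)+(x-y)f'(y)\bigr).
\]
So $\theta\theta'>0$ throughout the static region $f(y)<0$. Formula (\ref{acc}) applies at every point of that region, and reproduces the gradient of $\ln(\Omega\sqrt{-f(y)})$.

We thus have both of the extensions considered at the end of \cite{M06}. The horizon test carries over to algebraically general and non-vacuum spacetimes, and under the stated conditions it is sufficient as well as necessary. The acceleration does have an algebraic expression at a general point, and the restriction to the axis of the C-metric was not needed.

\section*{Appendix: timelike hypersurfaces and transverse foliations}

I first complete the proof of Lemma \ref{lem:first}. Let $H$ be timelike at the point considered, with $\ell$ tangent to it. Choose $m_1$ normal to $H$, and $n$ and $m_\alpha$ ($\alpha\ge2$) tangent. Abbreviate $m_i$ to $i$. By (\ref{tang}),
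\[
(\nabla_\ell C)_+=0,\qquad(\nabla_\alpha C)_+=0,\qquad(\nabla_nC)_{(2)}=0 .
\]
By (\ref{B1}), it is enough to show that $(\nabla_1C)_+=0$.

The Bianchi identity on $1,\ell,\alpha$ gives $\nabla_1C(\ell,\alpha,\ell,j)=0$. The component $\nabla_1C(\ell,1,\ell,1)$ then vanishes by tracelessness. So $(\nabla_1C)_{(2)}=0$.

For weight one, put $A_{ijk}=\nabla_1C(\ell,i,j,k)$ and $E=\nabla_\ell C$. The other components of $(\nabla_1C)_{(1)}$ are traces of $A$. The Bianchi identities on $1,\alpha,\beta$, on $\ell,\alpha,\beta$ and on $\ell,1,\alpha$ give respectively
\[
A_{i\alpha\beta}=0,\qquad E(\alpha,\beta,j,k)=0,\qquad E(1,\alpha,1,j)=A_{\alpha1j}.
\]
Equation (\ref{B2}) gives $E(n,i,\ell,j)=-A_{j1i}$. Since $E$ is trace-free,
\begin{align*}
0&=E(\ell,j,n,\alpha)+E(n,j,\ell,\alpha)+E(k,j,k,\alpha)\\
&=-A_{j1\alpha}-A_{\alpha1j}+A_{\alpha1j}=-A_{j1\alpha}.
\end{align*}
Hence $A=0$, as required.

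It remains to prove Theorem \ref{thm:einstein}(b). Where $\ell$ is transverse, $TH\cap\ell^\perp$ is spacelike and of dimension $d-2$. Along $H$, choose the $m_i$ to span it. This may change $n$, but since $K=0$ it does not change the one-forms $\Gamma_i$ or the values $\tau_i$. We have
\[
g([m_i,m_j],\ell)=\rho_{ij}-\rho_{ji}=0,
\]
so the distribution is integrable. The second fundamental form of a leaf is proportional to the null vector $\ell$, so the quadratic terms in the Gauss equation vanish. With $P_{ji}=g(R(n,m_j)\ell,m_i)$, that equation gives
\[
\Ric^h_{ij}=\Ric_{ij}+P_{ij}+P_{ji}.
\]

Let $X=n+c\ell$ be tangent to $H$, and evaluate (\ref{ricci}) on $X$ and $m_j$. Only derivatives along $H$ occur. The right side is $P_{ji}$, because $R_+=0$. On the left, $\Gamma_i(m_j)=0$, $\Gamma_i(X)=\tau_i$, and
\[
g([X,m_j],\ell)=\omega(m_j)-\tau_j .
\]
The terms in $\omega(m_j)$ cancel, leaving $P_{ji}=\tau_i\tau_j-D_j\tau_i$. Substituting this, with $\Ric_{ij}=\lambda h_{ij}$, gives (\ref{nhg}).

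The same equation is known to govern spacetimes foliated by non-expanding horizons \cite{PLJ,LSW}. Here it follows from conditions on a single hypersurface.

\end{document}
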